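\documentclass{amsart}
\usepackage{amssymb}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\Sph{\mathbb S}
\newcommand\pa{\partial}
\newcommand\maA{\mathcal A}
\newcommand\maH{\mathcal H}
\newcommand\CI{\mathcal C^\infty}
\newcommand\HH{\operatorname{HH}}
\newcommand\EH{\operatorname{EH}}
\newcommand\cohom{\operatorname{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Complete symbols on foliations]
{A short proof of the Benameur--Nistor theorem on complete symbols on
foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benameur and Nistor constructed a spectral sequence converging to the
Hochschild homology of the algebra of complete symbols on a compact
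foliated manifold, and identified its $E^2$-term with longitudinal de
Rham cohomology. We give a short proof of their theorem. It rests on an
explicit isomorphism from the Poisson complex of the longitudinal
cotangent bundle to a direct sum of longitudinal de Rham complexes. We
also recover their description of the residue traces. Finally, we use
the same construction to show that the spectral sequence degenerates at
$E^2$ for every foliation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the Hochschild homology of the algebra
$\maA=\maA(M,F)$ of complete symbols along the leaves of a compact
foliated manifold $(M,F)$, of leaf dimension $p$ and codimension $q$.
For a single leaf, this homology was computed by Brylinski and Getzler
\cite{BG} and by Wodzicki \cite{Wodzicki}. Benameur and Nistor extended
the method to groupoids \cite{BN1}, to fibrations \cite{BN2}, and to
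foliations \cite{BN3}. The main theorem of \cite{BN3} (Theorem 5 in the
arXiv version) states that the spectral sequence of the order filtration
converges to $\HH_*(\maA)$ and satisfies
$$
  \EH^2_{k,h}\simeq \cohom^{p-k,h-p}(\Sph^*F\times \Sph^1,F_1).
$$
Here $\Sph^*F$ is the cosphere bundle of the leaves and $F_1$ is the
pull-back of $F$. Our purpose is to give a simpler proof of this
statement (Theorem \ref{thm.main} below).

As in \cite{Brylinski,BG}, the $E^1$-term is the complex of homogeneous
forms on $X=F^*\smallsetminus M$ with the Poisson differential $\delta$.
The new difficulty for a foliation comes from the transverse
differentials. In \cite{BN3}, an arbitrary complement to the leaves of
$X$ is used to split $d$ into three components and $\delta$ into two,
and the extra component of $\delta$ is then removed by a second spectral
sequence. Convergence is deduced from a $\lim^1$ argument of \cite{BN1}.
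A foliated Gysin sequence, derived from a third spectral sequence,
accounts for the factor $\Sph^1$ and for the traces.

We use instead the canonical lifts to $X$ of transverse vector fields on
$M$. They preserve the Poisson bracket, so contraction with them
anticommutes with $\delta$. A single formula, Equation \eqref{eq.Phi},
then identifies the Poisson complex itself with a sum of longitudinal de
Rham complexes, and Cartan's formula shows that all summands but one are
acyclic. Convergence follows by successive approximation. No auxiliary
spectral sequence or sheaf cohomology is needed. Apart from standard
calculus of forms and symbols, the proof uses only the
Hochschild--Kostant--Rosenberg--Connes theorem. No result of
\cite{BN1,BN2,BN3} is assumed.

The lifted vector fields also answer a question left open in \cite{BN3}.
Degeneration at $E^2$ was expected in \cite{BN1}, and was established
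for fibrations in \cite{BN2} and for Diophantine linear flows on tori in
\cite{BN3}. We prove it for all foliations, and so obtain
$$
  \HH_n(\maA)\simeq\bigoplus_{s=0}^q
  \cohom^{2p+s-n,s}(\Sph^*F\times\Sph^1,F_1)
$$
with no further hypothesis. To our knowledge this is new.

Several of the ingredients are classical. The computation of the first
differential and the symplectic star operator are due to Brylinski
\cite{Brylinski}, and the use of homogeneity goes back to \cite{BG}. For
the leafwise star operator, and for splittings of Poisson (co)homology
by transverse degree, see \cite{Vaisman}. Our lifts form a Poisson
connection in the usual sense (see, for instance, \cite{AHV}). The
derivation used for degeneration is a version for symbols of Connes'
transverse differential \cite[Section III.7]{ConnesBook}. The idea of
obtaining degeneration by contracting with derivations appears in the
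torus example of \cite{BN3}.

Sections \ref{Sec.deRham} and \ref{Sec.Poisson} contain the geometry,
and Section \ref{Sec.Symbols} describes the $E^1$-term. The main theorem
and its consequence for traces are proved in Section \ref{Sec.Homology}.
Degeneration is treated in Section \ref{Sec.Degeneration}, which is not
used in the preceding sections. Throughout, $M$ is compact and without
boundary, $p\ge1$, and functions and forms are complex valued.

\section{Longitudinal de Rham cohomology\label{Sec.deRham}}

Let $\nu=TM/F$. We write $(x_1,\dots,x_p,y_1,\dots,y_q)$ for a foliated
chart, in which the plaques are the level sets of $y$. Put
$$
  X=F^*\smallsetminus M,\qquad S=\Sph^*F=X/\RR_+^* .
$$
Each of the manifolds $Y=X,\ S,\ S\times\Sph^1$ is foliated by the
pull-back $F_1$ of $F$, which has the same transverse coordinates $y$.
For these $Y$, and for $Y=M$, let $\Omega^{l,s}(Y)$ be the space of
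$l$-forms along the leaves with values in $\Lambda^s\nu^*$. The
longitudinal differential is
$$
  d_F\Big(\sum_I\alpha_I\otimes dy_I\Big)
  =\sum_I d_F\alpha_I\otimes dy_I ,
$$
where $dy_I=dy_{a_1}\wedge\dots\wedge dy_{a_s}$ for
$I=\{a_1<\dots<a_s\}$, and $d_F\alpha_I$ is the exterior derivative on
each leaf. It is well defined because the transition matrices between
the frames $dy_I$ depend only on $y$. Its cohomology is denoted by
$\cohom^{l,s}(Y,F_1)$, or simply $\cohom^{l,s}(Y)$.

A form on $X$ has {\em weight} $w$ if it is homogeneous of degree $w$
under the dilations of the fibers. A subscript $w$ indicates the forms
of weight $w$, or the cohomology of the complex that they form.

\begin{lemma}\label{lem.weight}
We have $\cohom^{l,s}(X)_w=0$ for $w\ne0$, and
$$
  \cohom^{l,s}(X)_0\simeq\cohom^{l,s}(S)\oplus\cohom^{l-1,s}(S)
  \simeq\cohom^{l,s}(S\times\Sph^1).
$$
\end{lemma}

\begin{proof}
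Choose a metric on $F$ and write $X=S\times\RR$, with coordinate
$t=\log|\xi|$ on the second factor. The field $\pa_t$ generates the
dilations and is tangent to the leaves. By Cartan's formula,
$d_F\iota_{\pa_t}+\iota_{\pa_t}d_F=w$ on forms of weight $w$. This
proves the first assertion.

The forms of weight $0$ are the forms $\alpha+dt\wedge\beta$ with
$\alpha,\beta$ pulled back from $S$, which gives the first isomorphism.
They are also the forms on $S\times\RR/\ZZ$ invariant under the
rotations $\phi_u$. The average $\int_0^1\phi_u^*\,du$ is a chain
projection onto these forms, and
$\int_0^1(1-u)\,\iota_{\pa_t}\phi_u^*\,du$ is a homotopy between it and
the identity. This gives the second isomorphism.
\end{proof}

\section{The Poisson complex of a foliation\label{Sec.Poisson}}

A foliated chart induces coordinates $(x,\xi,y)$ on $X$. The canonical
brackets of the cotangent bundles of the leaves combine to a Poisson
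bracket
$$
  \{f,g\}=\iota_G(df\wedge dg)
  =\sum_i\big(\pa_{\xi_i}f\,\pa_{x_i}g-\pa_{x_i}f\,\pa_{\xi_i}g\big),
$$
defined by a bivector $G$. The Poisson differential is
$\delta=\iota_Gd-d\iota_G$. It maps $\Omega^n(X)_k$ to
$\Omega^{n-1}(X)_{k-1}$. Expanding the definition gives
\begin{multline}\label{eq.delta}
  \delta(f_0\,df_1\cdots df_n)
  =\sum_{j\ge1}(-1)^{j+1}\{f_0,f_j\}\,
     df_1\cdots\widehat{df_j}\cdots df_n\\
  +\sum_{1\le i<j}(-1)^{i+j}f_0\,d\{f_i,f_j\}\,
     df_1\cdots\widehat{df_i}\cdots\widehat{df_j}\cdots df_n .
\end{multline}

We first treat the longitudinal directions. Let
$\mu=d\xi_1\,dx_1\cdots d\xi_p\,dx_p\in\Omega^{2p,0}(X)_p$ be the
symplectic volume form of the leaves, and let $Z_g=\{\,\cdot\,,g\}$, a
vector field tangent to the leaves. Define a bundle map
$$
  \star:\Omega^n(X)\to\Omega^{2p-n,0}(X),\qquad
  \star(f\,dg_1\cdots dg_n)=f\,\iota_{Z_{g_1}}\cdots\iota_{Z_{g_n}}\mu .
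$$
We have $Z_{x_i}=\pa_{\xi_i}$, $Z_{\xi_i}=-\pa_{x_i}$, and $Z_{y_a}=0$.
Hence $\star$ is restriction to the leaves followed by an isomorphism.
It adds $p-n$ to the weight of an $n$-form.

\begin{lemma}\label{lem.star}
We have $d_F\star=\star\,\delta$.
\end{lemma}

\begin{proof}
It suffices to consider $\alpha=f\,dz_1\cdots dz_n$, where the $z_j$ are
among the coordinates $x,\xi,y$. Put $\iota_j=\iota_{Z_{z_j}}$. The form
$\iota_1\cdots\iota_n\mu$ has constant coefficients, and
$d_Ff\wedge\mu=0$. Moving $d_Ff$ past the contractions, we obtain
$$
  d_F\star\alpha=d_Ff\wedge\iota_1\cdots\iota_n\mu
  =\sum_j(-1)^{j+1}\{f,z_j\}\,
   \iota_1\cdots\widehat{\iota_j}\cdots\iota_n\mu .
$$
This is $\star\,\delta\alpha$ by \eqref{eq.delta}, since the brackets
$\{z_i,z_j\}$ are constant.
\end{proof}

We now turn to the transverse directions. Fix a complement to $F$ in
$TM$. In a foliated chart it has a unique frame of the form
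$v_a=\pa_{y_a}+\sum_ig_a^i(x,y)\,\pa_{x_i}$, $1\le a\le q$. Over this
chart, define vector fields on $X$ by
\begin{equation}\label{eq.V}
  V_a=\pa_{y_a}+\Big\{\sum_ig_a^i\,\xi_i,\ \cdot\ \Big\}.
\end{equation}
They are invariant under dilations, and $V_ay_{a'}$ is $1$ for $a=a'$
and $0$ otherwise.

\begin{lemma}\label{lem.V}
{\rm(i)} If $(x',y')$ is another foliated chart, then
$V'_{a'}=\sum_a(\pa y_a/\pa y'_{a'})V_a$.

{\rm(ii)} We have $\iota_{V_a}\delta+\delta\,\iota_{V_a}=0$.
\end{lemma}

\begin{proof}
(i) For a section $u$ of $F$, let $\ell_u$ be the function
$\xi\mapsto\xi(u)$ on $X$. By \eqref{eq.V}, $V_a$ projects to $v_a$ and
satisfies $V_a\ell_u=\ell_{[v_a,u]}$. These two properties determine it.
Now $v'_{a'}=\sum_a(\pa y_a/\pa y'_{a'})v_a$, and $u$ annihilates the
coefficients of this sum. So both sides of (i) have the two properties
that determine $V'_{a'}$.

(ii) Both $\pa_{y_a}$ and Hamiltonian vector fields preserve $G$, so
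$L_{V_a}G=0$. Since $\iota_{V_a}$ commutes with $\iota_G$, Cartan's
formula gives
$\iota_{V_a}\delta+\delta\,\iota_{V_a}
 =\iota_GL_{V_a}-L_{V_a}\iota_G=0$.
\end{proof}

For $I=\{a_1<\dots<a_s\}$, put
$\iota_I=\iota_{V_{a_s}}\cdots\iota_{V_{a_1}}$, and define
\begin{equation}\label{eq.Phi}
  \Phi_s\alpha=\sum_{|I|=s}\star(\iota_I\alpha)\otimes dy_I,
  \qquad \alpha\in\Omega^n(X),\quad 0\le s\le q .
\end{equation}
By Lemma \ref{lem.V}(i), this does not depend on the chart.

\begin{proposition}\label{prop.Phi}
We have $\Phi_s\delta=(-1)^sd_F\Phi_s$, and $\Phi=(\Phi_0,\dots,\Phi_q)$
is an isomorphism
$$
  \Phi:\Omega^{k+h}(X)_k\longrightarrow
  \bigoplus_{s=0}^q\Omega^{2p-k-h+s,\,s}(X)_{p-h+s}.
$$
Consequently, the $\delta$-homology at $\Omega^{k+h}(X)_k$ is isomorphic
to $\cohom^{p-k,h-p}(X)_0$. The isomorphism is induced by $\Phi_{h-p}$
if $p\le h\le p+q$, and both spaces are zero otherwise.
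\end{proposition}

\begin{proof}
The identity follows from Lemmas \ref{lem.star} and \ref{lem.V}(ii).

Since the $V_a$ span a complement to the leaves of $X$, every form is
uniquely a sum $\alpha=\sum_Idy_I\wedge\alpha_I$ in which each
$\alpha_I$ is annihilated by all the $\iota_{V_a}$. Such forms
$\alpha_I$ correspond bijectively to their restrictions to the leaves.
As $\iota_I\alpha$ and $\alpha_I$ have the same restriction, we get
$\Phi\alpha=\sum_I\star\alpha_I\otimes dy_I$. Thus $\Phi$ is a bundle
isomorphism. On forms of degree $k+h$, the component $\Phi_s$ adds
$p-(k+h-s)$ to the weight, which gives the stated isomorphism.

For fixed $h$, the summand with index $s$ is, up to sign, the
longitudinal de Rham complex of weight $p-h+s$. By Lemma
\ref{lem.weight} it is acyclic unless $s=h-p$.
\end{proof}

\begin{remark}
In the notation of \cite{BN3}, Proposition \ref{prop.Phi} shows that the
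extra component $\delta_{-2,1}$ of $\delta$ vanishes identically for the
complement spanned by the $V_a$.
\end{remark}

\section{Complete symbols and the first differential\label{Sec.Symbols}}

The algebra $\maA$ consists of the classical pseudodifferential
operators of integer order along the leaves, modulo those of order
$-\infty$. Over a foliated chart, its elements are smooth families of
complete symbols in $(x,\xi)$ with parameter $y$. It is filtered by the
order, and the principal symbol $\sigma$ identifies its graded algebra
with
$$
  B=\bigoplus_{k\in\ZZ}B_k,\qquad B_k=\CI(X)_k,\qquad
  B\simeq\CI(S)\otimes\CC[|\xi|,|\xi|^{-1}].
$$
If $P$ and $Q$ have orders $m$ and $m'$, then $[P,Q]$ has order
$m+m'-1$, with principal symbol $-\sqrt{-1}\,\{\sigma P,\sigma Q\}$.

We use the completed Hochschild complex $(\maH,b)$ of
\cite[Section 5]{BN3}, which can be described as follows. A quantization
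map identifies $\maA$ with the space of formal series $\sum_{j\le k}f_j$,
$f_j\in B_j$, with a product given in each order by bidifferential
operators. Then $F_k\maH_n$ is the space of formal series
$$
  \sum_{j\le k}c_j,\qquad c_j\in\bigoplus_{k_0+\dots+k_n=j}
  B_{k_0}\widehat\otimes\cdots\widehat\otimes B_{k_n},
$$
where $\widehat\otimes$ is the completed projective tensor product, and
$\maH_n=\bigcup_kF_k\maH_n$. The differential
\begin{multline*}
  b(P_0\otimes\dots\otimes P_n)=\sum_{i=0}^{n-1}(-1)^i
  P_0\otimes\dots\otimes P_iP_{i+1}\otimes\dots\otimes P_n\\
  +(-1)^nP_nP_0\otimes P_1\otimes\dots\otimes P_{n-1}
\end{multline*}
preserves this filtration, which is exhaustive and complete by
construction. The homology of $\maH$ is $\HH_*(\maA)$. We denote the
spectral sequence of the filtration by $\EH^r$, with differentials
$d^r:\EH^r_{k,h}\to\EH^r_{k-r,h+r-1}$.

The graded complex of $\maH$ is the Hochschild complex of $B$. The
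Hochschild--Kostant--Rosenberg--Connes theorem states that
$$
  \chi(f_0\otimes\dots\otimes f_n)=\frac1{n!}\,f_0\,df_1\cdots df_n
$$
induces an isomorphism $\HH_n(B)_k\simeq\Omega^n(X)_k$. (This is
\cite{ConnesNCDG} for $\CI(S)$ and \cite{HKR} for Laurent polynomials,
combined by the K\"unneth formula.)

\begin{proposition}\label{prop.E1}
Under $\chi$, we have $\EH^1_{k,h}\simeq\Omega^{k+h}(X)_k$ and
$d^1=-\sqrt{-1}\,\delta$.
\end{proposition}

\begin{proof}
Only the formula for $d^1$ remains to be checked. Since $S$ is compact,
$\Omega^n(X)_k$ is spanned by the forms $f_0\,df_1\cdots df_n$ with
$f_j\in B_{k_j}$ and $\sum k_j=k$. Choose $P_j$ of order $k_j$ with
principal symbol $f_j$. The class in $\EH^1$ of such a form is
represented by
$$
  \epsilon(P_0;P_1,\dots,P_n)=\sum_{\tau\in\mathfrak S_n}
  \operatorname{sgn}(\tau)\,
  P_0\otimes P_{\tau(1)}\otimes\dots\otimes P_{\tau(n)} .
$$
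Collecting the two outer terms of $b$, and separately the inner terms,
gives the usual identity \cite[Section 1.3]{Loday}
\begin{multline}\label{eq.eps}
  b\,\epsilon(P_0;P_1,\dots,P_n)
  =\sum_{j\ge1}(-1)^{j+1}
   \epsilon([P_0,P_j];P_1,\dots,\widehat{P_j},\dots,P_n)\\
  +\sum_{1\le i<j}(-1)^{i+j}\epsilon(P_0;[P_i,P_j],P_1,\dots,
   \widehat{P_i},\dots,\widehat{P_j},\dots,P_n).
\end{multline}
Take the component of order $k-1$, apply $\chi$, and compare with
\eqref{eq.delta}.
\end{proof}

\section{The Benameur--Nistor theorem\label{Sec.Homology}}

We can now prove the main theorem of \cite{BN3}.

\begin{theorem}\label{thm.main}
For every compact foliated manifold $(M,F)$ with leaves of dimension
$p$, we have
$$
  \EH^2_{k,h}\simeq\cohom^{p-k,h-p}(\Sph^*F\times\Sph^1,F_1).
$$
The spectral sequence converges to $\HH_*(\maA)$: the filtration induced
on $\HH_n(\maA)$ is finite, and its quotients are the spaces
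$\EH^\infty_{k,n-k}$.
\end{theorem}

\begin{proof}
Propositions \ref{prop.E1} and \ref{prop.Phi} give
$\EH^2_{k,h}\simeq\cohom^{p-k,h-p}(X)_0$, and Lemma \ref{lem.weight}
turns this into the stated formula. In particular,
\begin{equation}\label{eq.box}
  \EH^2_{k,h}=0\quad\text{unless}\quad
  -p\le k\le p\ \text{ and }\ p\le h\le p+q .
\end{equation}
So the spectral sequence is stationary for $r>2p$.

Write $F_k=F_k\maH$. Let $z\in F_k$ be a cycle, with $k<-p$. Its class
in $\EH^2$ is zero, so $z=bc+z'$ with $c\in F_{k+1}$ and
$z'\in F_{k-1}$, and $z'$ is again a cycle. Repeating this step and
summing the chains $c$, which is possible by completeness, we find that
\begin{equation}\label{eq.low}
  F_k\cap\ker b\subset bF_{k+1}\qquad\text{for }k<-p .
\end{equation}

Now let $k$ be arbitrary. By definition, column $k$ of $\EH^r$ is the
quotient of the image of $F_k\cap b^{-1}F_{k-r}$ in $F_k/F_{k-1}$ by the
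image of $F_k\cap bF_{k+r-1}$. As $r\to\infty$, the spaces
$F_k\cap bF_{k+r-1}$ exhaust $F_k\cap b\maH$. Suppose next that
$c\in F_k$ and $bc\in F_{k-r}$, with $r\ge2$ and $k-r<-p$. By
\eqref{eq.low}, $bc=bc'$ for some $c'\in F_{k-1}$. Then $c-c'$ is a
cycle with the same image as $c$ in $F_k/F_{k-1}$. Therefore column $k$
of $\EH^\infty$ is
$$
  \frac{F_k\cap\ker b}{F_{k-1}\cap\ker b+F_k\cap b\maH}
  =F_k\HH_*(\maA)/F_{k-1}\HH_*(\maA).
$$
Finally, $F_{-p-1}\HH_*(\maA)=0$ by \eqref{eq.low}. Also
$F_p\HH_*(\maA)=\HH_*(\maA)$, because the filtration is exhaustive and
its quotients vanish for $k>p$.
\end{proof}

The determination of the residue traces in \cite{BN3} follows. Let $o$
be the orientation line bundle of $F$, and let $\cohom^{p,0}(M;o)$ be
the top longitudinal cohomology of $M$ with coefficients in $o$.

\begin{corollary}\label{cor.traces}
We have $\HH_n(\maA)=0$ for $n>2p+q$, and
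$$
  \HH_0(\maA)\simeq\cohom^{2p,0}(S\times\Sph^1),\qquad
  \HH_{2p+q}(\maA)\simeq\cohom^{0,q}(S\times\Sph^1).
$$
If $p\ge2$, these two spaces are isomorphic to $\cohom^{p,0}(M;o)$ and
$\cohom^{0,q}(M)$, respectively.
\end{corollary}

\begin{proof}
The total degrees in the rectangle \eqref{eq.box} range from $0$ to
$2p+q$. The extreme values occur only at the corners $(-p,p)$ and
$(p,p+q)$, and no $d^r$ with $r\ge2$ joins these corners to another
point of the rectangle. This proves the first sentence.

Let $p\ge2$, so that the fibers of $\pi:S\to M$ are connected. A
$d_F$-closed element of $\Omega^{0,q}(S\times\Sph^1)$ is constant along
the fibers over $M$, which identifies the second space.

By Lemma \ref{lem.weight}, the first space is $\cohom^{2p-1,0}(S)$. The
leaves of $S$ are oriented by $\mu$, so integration along the fibers is
a map $\pi_*:\Omega^{l,0}(S)\to\Omega^{l-p+1,0}(M;o)$. It commutes with
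$d_F$ up to sign, and it is onto, by a partition of unity on $M$. It
therefore suffices to show that a top degree form $\alpha$ with
$\pi_*\alpha=0$ is $d_F$-exact. Using a partition of unity on $M$ again,
we may assume that $\alpha=\gamma\wedge dx_1\cdots dx_p$ is supported
over one chart. Here $\gamma=\gamma(x,y)$ is a smooth family of top
degree forms on $\Sph^{p-1}$ with integral zero. Hence $\gamma=dK\gamma$,
where $K=d^*\Delta^{-1}$ is defined by the Green operator of the round
sphere, and $\alpha=d_F(K\gamma\wedge dx_1\cdots dx_p)$.
\end{proof}

\begin{remark}
For orientable $F$ we get $\HH_0(\maA)\simeq\cohom^{p,0}(M)$, as stated
in \cite{BN3}, where the Gysin sequence is that of an oriented sphere
bundle. In general $o$ cannot be omitted. If $M$ is the real projective
plane and $F=TM$, then $\HH_0(\maA)\simeq\CC$ but $\cohom^2(M)=0$.
\end{remark}

\section{Degeneration of the spectral sequence\label{Sec.Degeneration}}

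The differentials $d^r$, $r\ge2$, increase $h$, so they vanish on the
top row $h=p+q$. We shall show that every row is the image of the top
row of a similar spectral sequence with coefficients.

Let $W=\Lambda^j\nu$, $0\le j\le q$. A foliated chart gives a frame
$\pa_J=\pa_{y_{a_1}}\wedge\dots\wedge\pa_{y_{a_j}}$ of $W$, where
$J=\{a_1<\dots<a_j\}$. Let $\maA_W$ be the space of complete symbols of
longitudinal operators from functions to sections of $W$. Locally, its
elements are sums $\sum_JP^J\otimes\pa_J$ with scalar $P^J$. The
transition matrices of the frames $\pa_J$ are functions of $y$, and so
commute with all longitudinal operators. Thus multiplication of the
components makes $\maA_W$ a filtered $\maA$-bimodule. Putting $\maA_W$
in place of the first tensor factor of $\maH$, we obtain a filtered
complex $\maH(W)$ and a spectral sequence $\EH^r(W)$. For $j=0$ these
are $\maH$ and $\EH^r$.

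The operators $\delta$, $\star$, $\iota_{V_a}$, $\iota_{\pa_t}$, and
$d_F$ also commute with functions of $y$. They therefore act
componentwise on $W$-valued forms, and so does $\Phi$.

\begin{lemma}\label{lem.coeff}
We have $\EH^1_{k,h}(W)\simeq\Omega^{k+h}(X;W)_k$. The space
$\EH^2_{k,h}(W)$ is zero unless $p\le h\le p+q$, in which case
$\Phi_{h-p}$ identifies it with $\cohom^{p-k,h-p}(X;W)_0$.
\end{lemma}

\begin{proof}
Write $W$ as the image of an idempotent matrix over $\CI(M)$. The graded
module of $\maA_W$ is then the image of this matrix in a free
$B$-module. As $B$ is commutative, the matrix, acting on the first
tensor factor, commutes with the Hochschild differential of $B$ and with
$\chi$. This gives $\EH^1(W)$. Identity \eqref{eq.eps} holds for $P_0$
in any bimodule, and the formula for the symbol of a commutator holds in
each component. Hence $d^1=-\sqrt{-1}\,\delta$ as before. The proofs of
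Proposition \ref{prop.Phi} and of the first assertion of Lemma
\ref{lem.weight} apply componentwise, and give $\EH^2(W)$.
\end{proof}

Over a foliated chart, put $\nabla_aP=[v_a,P]$. Commutation with
$\pa_{y_a}$ differentiates the complete symbol of $P$ with respect to
$y_a$. The remaining part of $v_a$ is a longitudinal operator of order
one, with principal symbol $\sqrt{-1}\sum_ig_a^i\xi_i$. Therefore
$\nabla_a$ is a derivation of the complete symbols over the chart, it
preserves the filtration, and by \eqref{eq.V},
\begin{equation}\label{eq.nabla}
  \sigma(\nabla_aP)=V_a(\sigma P).
\end{equation}
Since $[\varphi v_a,P]=\varphi[v_a,P]$ for $\varphi=\varphi(y)$, the
$\nabla_a$ transform under a change of chart as the $V_a$ do.

Let $\lambda_a:\Lambda^j\nu\to\Lambda^{j-1}\nu$ be contraction with
$dy_a$. For $T\in\maA_{\Lambda^j\nu}$ and $P\in\maA$, the expression
$$
  \langle T,P\rangle=\sum_a(\lambda_aT)\,\nabla_aP
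  \in\maA_{\Lambda^{j-1}\nu}
$$
is then independent of the chart, and it satisfies
\begin{equation}\label{eq.pair}
  \langle QT,P\rangle=Q\langle T,P\rangle,\qquad
  \langle T,PQ\rangle=\langle T,P\rangle Q+\langle TP,Q\rangle .
\end{equation}
Define $e:\maH_n(\Lambda^j\nu)\to\maH_{n-1}(\Lambda^{j-1}\nu)$ to be
zero for $n=0$, and otherwise by
$$
  e(T\otimes P_1\otimes\dots\otimes P_n)
  =\langle T,P_1\rangle\otimes P_2\otimes\dots\otimes P_n .
$$
The pairing does not increase the total order and is bidifferential in
each order. So $e$ extends to the completed complexes and preserves
their filtrations.

We have $eb=-be$. Indeed, by \eqref{eq.pair}, the first two terms of
$eb$ add up to minus the first term of $be$, and each further term of
$eb$ is minus the corresponding term of $be$. Thus $e$ induces maps
$\EH^r_{k,h}(\Lambda^j\nu)\to\EH^r_{k,h-1}(\Lambda^{j-1}\nu)$ that
anticommute with $d^r$.

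\begin{lemma}\label{lem.onto}
For $0\le j\le q$, the iterate
$e^j:\EH^2_{k,p+q}(\Lambda^j\nu)\to\EH^2_{k,p+q-j}$ is an isomorphism.
\end{lemma}

\begin{proof}
From the definitions,
$$
  e\,\epsilon(T;P_1,\dots,P_n)=\sum_i(-1)^{i+1}
  \epsilon(\langle T,P_i\rangle;P_1,\dots,\widehat{P_i},\dots,P_n).
$$
By \eqref{eq.nabla}, $e$ therefore acts on $\EH^1$ as
$\sum_a\iota_{V_a}\otimes\lambda_a$. For
$\alpha=\sum_{|J|=j}\alpha^J\otimes\pa_J$, this gives
$e^j\alpha=j!\sum_J\iota_J\alpha^J$. If $|I|=q-j$, then
$\iota_I\iota_J=0$ unless $I$ is the complement $J^c$ of $J$. Hence
$$
  \Phi_{q-j}\,e^j\alpha
  =j!\sum_J\star(\iota_{J^c}\iota_J\alpha^J)\otimes dy_{J^c}
  =j!\,\kappa\,\Phi_q\alpha ,
$$
where $\kappa:\Lambda^q\nu^*\otimes\Lambda^j\nu\to\Lambda^{q-j}\nu^*$ is
the contraction $(dy_J\wedge dy_{J^c})\otimes\pa_J\mapsto dy_{J^c}$. The
map $\kappa$ is a bundle isomorphism with constant matrix in these
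frames, so it commutes with $d_F$. Now apply Lemma \ref{lem.coeff}.
\end{proof}

\begin{theorem}\label{thm.deg}
For every compact foliated manifold $(M,F)$, the spectral sequence
$\EH^r$ degenerates at $\EH^2$. Consequently, there are isomorphisms of
vector spaces
$$
  \HH_n(\maA)\simeq\bigoplus_{s=0}^q
  \cohom^{2p+s-n,s}(\Sph^*F\times\Sph^1,F_1).
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem.coeff}, the rows $h>p+q$ of $\EH^2(\Lambda^j\nu)$ are
zero. So every element of the row $h=p+q$ is annihilated by all the
differentials $d^r$, $r\ge2$. The same is then true of its image under
$e^j$. By Lemma \ref{lem.onto} and \eqref{eq.box}, these images fill
every non-zero row of $\EH^2$. Thus $\EH^\infty=\EH^2$, and the formula
follows from Theorem \ref{thm.main} with $h=p+s$ and $k=n-h$.
\end{proof}

\begin{example}
Let $M=\RR^{q+1}/\ZZ^{q+1}$, and let $F$ be spanned by a constant vector
$\theta$ such that $|m\cdot\theta|\ge c|m|^{-N}$ for some $c,N>0$ and
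all non-zero $m\in\ZZ^{q+1}$. On Fourier coefficients, $d_F$ is
multiplication by $2\pi\sqrt{-1}\,m\cdot\theta$, so
$\cohom^{l,s}(M)\simeq\Lambda^l\CC\otimes\Lambda^s\CC^q$. Since $S$
consists of two copies of $M$, Lemma \ref{lem.weight} and Theorem
\ref{thm.deg} give
$$
  \dim\HH_n(\maA)=2\sum_s\binom{2}{n-s}\binom qs=2\binom{q+2}{n}.
$$
This agrees with the Hochschild cohomology found in \cite{BN3} by
constructing explicit cocycles.
\end{example}

\end{document}
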